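\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}

\title[Sharp Constants in the Boundary Harnack Principle]{Sharp Constants in the Boundary Harnack Principle on Nodal Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We estimate the ratio $v/u$ of two solutions of elliptic equations, where $v$ vanishes on the nodal set of $u$, in terms of the doubling index $N$ of $u$. For analytic coefficients, the constants in all $C^k$ estimates and in the Harnack inequality have the optimal order $e^{CN}$. For Lipschitz coefficients we obtain explicit constants. In dimensions three and higher, the optimal order on a single nodal domain is $N^{CN}$.
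\end{abstract}

\maketitle

\section{Introduction}

Consider an operator $\LL=\pa_i(a_{ij}(x)\pa_j)$ in $B_{10}\subset\R^n$, $n\ge2$, whose symmetric matrix $A=(a_{ij})$ satisfies
\begin{equation}\label{coeff}
\Lambda^{-1}I\le A\le\Lambda I,\qquad \operatorname{Lip}(A)\le\Lambda .
\end{equation}
We call $\LL$ \emph{analytic} if, in addition, the $a_{ij}$ are holomorphic and bounded by $\Lambda$ in the $\Lambda^{-1}$-neighborhood of $B_{10}$ in $\C^n$. For a nonzero real solution $u$, let $Z(u)$ be its zero set and let
\[
N_u=\log\frac{\sup_{B_8}|u|}{\sup_{B_4}|u|}
\]
be its doubling index. The boundary Harnack principle on nodal domains concerns the ratio $v/u$, where $v$ is a second solution with $Z(u)\subset Z(v)$.

For harmonic functions with a common zero set, Mangoubi \cite{M} proved a gradient estimate for the ratio in the plane. Logunov and Malinnikova \cite{LM15,LM16} proved analyticity and a Harnack inequality in all dimensions, with constants depending on the zero set. F.~Lin and Z.~Lin \cite{LL} showed that, under \eqref{coeff}, the ratio is H\"older continuous, with an exponent and a constant that depend on $u$ only through a bound for its doubling index. The regularity was improved in several cases in \cite{TTV1,TTV2,TTV3,F}. Finally Vita \cite{V} obtained the optimal Schauder estimates in every dimension, again uniformly under a doubling bound.

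Thus the smoothness of $v/u$ is understood. These works do not determine its size. The H\"older estimate in \cite{LL} and the estimates in \cite{V} rely on compactness, and they give no rate of growth in the doubling index. We find the optimal rate for analytic operators, and explicit rates for all operators satisfying \eqref{coeff}. As far as we know, the estimates for the ratio are new for the Laplacian.

\subsection{Main Results}

Throughout, $N\ge3$. The positive constants $C,c$ depend only on $n$ and $\Lambda$, and we call such constants universal. We put
\[
R(N)=\exp\big(N^{2/3}\log^{1/3}N\big).
\]

\begin{theorem}\label{main}
Let $\LL,\LL_1$ be analytic. Suppose that $\LL u=\LL_1v=0$ in $B_{10}$, $N_u\le N$ and $Z(u)\subset Z(v)$. Then $v/u$ is real analytic in $B_1$, and for every multi-index $\beta$,
\[
\sup_{B_1}\Big|\pa^\beta\frac vu\Big|\le \beta!\,R(N)^{C|\beta|}\,e^{CN}\,\frac{\sup_{B_8}|v|}{\sup_{B_8}|u|}.
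\]
In particular, with $C$ independent of $k$,
\[
\|v/u\|_{C^k(B_1)}\le C(n,\Lambda,k)\,e^{CN}\,\frac{\sup_{B_8}|v|}{\sup_{B_8}|u|}.
\]
\end{theorem}

In other words, division by $u$ costs a fixed power of its doubling constant. The two operators may be different. When the zero sets agree, we also have two-sided estimates, with no assumption on the growth of $v$.

\begin{theorem}\label{two}
Let $\LL,\LL_1$ be analytic. Suppose that $\LL u=\LL_1v=0$ in $B_{10}$, $N_u\le N$ and $Z(u)=Z(v)$. Then
\[
\log\frac{\sup_{B_1}|v|}{\sup_{B_{1/2}}|v|}\le CN,\qquad
\sup_{B_1}\Big|\frac vu\Big|\le e^{CN}\inf_{B_1}\Big|\frac vu\Big|,\qquad
\sup_{B_1}\Big|\nabla\log\Big|\frac vu\Big|\Big|\le R(N)^C .
\]
\end{theorem}

The first inequality is a linear version of \cite[Theorem 1.2]{LL}. For harmonic functions it already follows from Wang's lower bound for the nodal volume \cite{W} and the upper bound in \cite{DF}. The third inequality extends \cite[Theorem 1.3]{LL} beyond polynomials.

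\begin{corollary}\label{liouville}
Let $u,v$ be nonzero harmonic functions in $\R^n$ with $Z(u)=Z(v)$. Suppose that, for some $p<5/2$, we have $\log\sup_{B_r}|u|\le(\log r)^p$ for all large $r$. Then $v$ is a constant multiple of $u$.
\end{corollary}

The next two results assume only \eqref{coeff}, as in \cite{LL,V}.

\begin{theorem}\label{lip}
Suppose that $\LL u=\LL v=0$ in $B_{10}$, $N_u\le N$, $Z(u)\subset Z(v)$ and $\sup_{B_8}|u|=\sup_{B_8}|v|=1$. Then
\[
\sup_{B_1}|v/u|\le N^{CN},\qquad \operatorname{Lip}_{B_1}(v/u)\le N^{CN^2}.
\]
Consequently $\|v/u\|_{C^{0,1/N}(B_1)}\le N^{CN}$. If $n=2$, then $\sup_{B_1}|v/u|\le e^{CN}$.
\end{theorem}

\begin{theorem}\label{single}
Suppose that $\LL u=0$ in $B_{10}$ and $N_u\le N$. Let $\Omega$ be a component of $B_2\setminus Z(u)$. Let $v$ be a bounded solution of $\LL v=0$ in $\Omega$ that vanishes continuously on $\pa\Omega\cap B_2$. Then
\[
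\sup_{\Omega\cap B_1}\Big|\frac vu\Big|\le N^{CN}\,\frac{\sup_\Omega|v|}{\sup_{B_8}|u|}.
\]
For $n\ge3$ the factor $N^{CN}$ cannot be replaced by $N^{o(N)}$, even if $\LL=\Delta$.
\end{theorem}

Hence Theorem \ref{main} cannot be proved by working in each nodal domain separately. Its proof uses the complex zeros of $u$. The key step is a Harnack inequality for nonnegative holomorphic factors of a solution (Theorem \ref{factor}). The following familiar pair shows that the resulting rate is optimal.

\begin{example}
Let $u=e^{mx_1}\cos mx_2$ and $v=e^{-mx_1}\cos mx_2$. Both have supremum $e^{mr}$ on $B_r$, so $N_u=4m$, while $v/u=e^{-2mx_1}$. Thus the factor $e^{CN}$ in Theorem \ref{main} and the first two bounds in Theorem \ref{two} are optimal up to the value of $C$. Also, $v/(u+v)$ has poles at distance $\pi/(2m)$ from $\R^n$. So the radius of analyticity of a ratio must be allowed to shrink with $N$.
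\end{example}

\subsection{Structure of the Paper}

Section \ref{pre} collects the tools, including an almost orthogonality property of solutions. Section \ref{fac} treats nonnegative factors. Theorem \ref{main} is proved in Section \ref{div}, and Theorem \ref{two} and Corollary \ref{liouville} in Section \ref{same}. Section \ref{lipsec} contains the proofs of Theorems \ref{lip} and \ref{single}, and does not depend on Sections \ref{fac}--\ref{same}.

\begin{remark}
Two questions are not settled here. We do not know whether both bounds in Theorem \ref{lip} can be lowered to $e^{CN}$ for Lipschitz coefficients. We also do not know whether $R(N)^C$ can be replaced by $CN$ in Theorems \ref{main} and \ref{two}.
\end{remark}

\section{Preliminaries and Tools}\label{pre}

\subsection{Doubling and Propagation of Smallness}

Let $\LL u=0$ in $B_{10}$, $N_u\le N$, $x\in B_2$ and $0<r\le2$. The almost monotonicity of the frequency \cite{GL} and the three spheres theorem give
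\begin{equation}\label{doub}
\sup_{B_{2r}(x)}|u|\le e^{CN}\sup_{B_r(x)}|u|,\qquad
\sup_{B_r(x)}|u|\ge(r/4)^{CN}\sup_{B_8}|u|.
\end{equation}
The Remez inequality of Logunov and Malinnikova \cite[Lemma 4.2]{LM18} gives, for $\eps>0$,
\begin{equation}\label{remez}
\Big|\Big\{y\in B_r(x):|u(y)|\le\eps\sup_{B_r(x)}|u|\Big\}\Big|\le C\eps^{c/N}r^n .
\end{equation}
We write $\BB_r(x)$ for Euclidean balls in $\C^n$. If $\LL$ is analytic, every solution extends holomorphically, and
\begin{equation}\label{ext}
\sup_{\BB_{cr}(x)}|u|\le C\sup_{B_r(x)}|u|;
\end{equation}
see \cite[Section 7.5]{H} and \cite{DF}.

\subsection{Growth of Holomorphic Functions}

We need two classical facts in one variable. The first is Cartan's estimate \cite[Chapter I, Theorem 11]{Le}. The second is the two constants theorem combined with the Beurling--Tsuji estimate for harmonic measure \cite[Theorem III.67]{T}.

\begin{lemma}\label{onevar}
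\textup{(i)} Let $\varphi\not\equiv0$ be holomorphic with $|\varphi|\le e^D|\varphi(\eta_0)|$ in the disc $|\eta-\eta_0|\le6r$, and let $0<\eps\le1$. Then $|\varphi|\ge(c\eps)^D|\varphi(\eta_0)|$ in $|\eta-\eta_0|\le r$, outside discs whose radii sum to at most $\eps r$.

\textup{(ii)} Let $a,a'\ge0$, and let $\varphi$ be holomorphic with $|\varphi|\le e^{a}$ in the closed unit disc. If $|\varphi|\le e^{-a'}$ on $[0,1]$ outside a set of length $\eps$, then $\log|\varphi(0)|\le-a'+C\sqrt\eps\,(a+a')$.
\end{lemma}

Let $S$ be the unit sphere of $\R^n$ with normalized measure. The Lie norm on $\C^n$ is
\[
|z|_*=\Big(|z|^2+\sqrt{|z|^4-|z\cdot z|^2}\Big)^{1/2}.
\]
It satisfies $|z|\le|z|_*\le\sqrt2|z|$, and the Shilov boundary of its unit ball is $\{\zeta\theta:|\zeta|=1,\ \theta\in S\}$; see \cite{Mo}. Let $h\not\equiv0$ be holomorphic near this closed ball, with homogeneous expansion $h=\sum h_k$. For $t\le0$ put
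\[
M_h(t)=\log\max_{|z|_*\le e^t}|h|=\log\max_{|\zeta|=e^t,\ \theta\in S}|h(\zeta\theta)|,\qquad
\mu_h(t)=\max_k\big(kt+\log\max_S|h_k|\big).
\]
Both functions are convex and nondecreasing. The right derivative $\nu_h(t)$ of $\mu_h$ is an integer $k$ that attains the last maximum. It is the central index of Wiman--Valiron theory. If $M_h$ is $N$-Lipschitz, then
\begin{equation}\label{maxterm}
\mu_h\le M_h\le\mu_h+C\log N,\qquad \nu_h(t)\le CN\quad\text{for }t\le-1 .
\end{equation}
Indeed, $\mu_h\le M_h$ is Cauchy's estimate, and $e^{M_h(t)-1}\le e^{M_h(t-1/N)}\le e^{\mu_h(t)}\sum_ke^{-k/N}$. The last bound follows from $\nu_h(t)\le\mu_h(t+1)-\mu_h(t)$.

\subsection{Almost Orthogonality}

On $S$, a homogeneous harmonic polynomial is orthogonal to all polynomials of lower degree. We need a substitute for this fact when the coefficients vary. Let $\Omega_{ij}=x_i\pa_j-x_j\pa_i$.

Let $\LL$ be analytic and $x_0\in B_2$. Take geodesic normal coordinates at $x_0$ for the metric $A^{-1}$, and dilate them by a universal factor. We obtain a biholomorphism of $\BB_8$ onto a small complex neighborhood of $x_0$, which is real on $\R^n$ and has universal bi-Lipschitz bounds. We call these the \emph{normal coordinates} of $\LL$ at $x_0$. We claim that in them the equation becomes
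\begin{equation}\label{normal}
\Delta u=\sum\alpha_{piqj}\,\Omega_{pi}\Omega_{qj}u+\sum\alpha_i\,\pa_iu ,
\end{equation}
with coefficients holomorphic and bounded by $C$ in $\BB_8$.

By the Gauss lemma, the matrix of the principal part is the identity plus a symmetric matrix that annihilates $x$. Let $(P^{ij})$ be the homogeneous part of degree $k$ of the latter matrix. Differentiating $P^{ij}x_j=0$ gives $x_j\pa_qP^{ij}=-P^{iq}$ and $x_ix_j\pa_p\pa_qP^{ij}=2P^{pq}$. With Euler's identity,
\[
\pa_p\pa_qP^{ij}\,(x_p\xi_i-x_i\xi_p)(x_q\xi_j-x_j\xi_q)=\big(k(k-1)+2(k-1)+2\big)P^{ij}\xi_i\xi_j .
\]
The factor on the right is $k(k+1)$, and $P=0$ when $k=0$. Dividing by this factor and summing over $k$ proves \eqref{normal}.

Every homogeneous polynomial $h_k$ decomposes as $\sum_jh_{k,j}$, where $h_{k,j}=|x|^{2j}Y_{k-2j}$ and $Y_{k-2j}$ is harmonic and homogeneous of degree $k-2j$. In the next lemma, $\|\cdot\|$ is the norm of $L^2(S)$.

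\begin{lemma}\label{orth}
Let $u,g$ be nonzero and holomorphic near $\{|z|_*\le1\}$, and let $u$ solve \eqref{normal}. If $0<\delta\le1$ and $e^t\le\min\{c,\delta\}$, then
\begin{equation}\label{almansi}
\sum_{k,j}e^{(k-j/2)t}\|u_{k,j}\|\le C\delta^{-3}e^{M_u(t+2\delta)}.
\end{equation}
Moreover, the function
\[
I_t(\zeta)=\int_Su(e^t\theta/\zeta)\,g(e^t\zeta\theta)\,d\theta,
\]
which is holomorphic for $e^t<|\zeta|<e^{-t}$, satisfies
\begin{equation}\label{inner}
|I_t(\zeta)|\le C\delta^{-3}e^{M_u(t+2\delta)+M_g(t)}\qquad\text{for }|\zeta|=e^{t/4}.
\end{equation}
\end{lemma}

\begin{proof}
For $\gamma\ge1$ put $[h]=\sum r^k\gamma^j\|h_{k,j}\|$. We regard it as a formal series in $r$, and write $\ll$ for coefficientwise inequality. Let $Y$ be a homogeneous harmonic polynomial of degree $l$. Then $x_iY=Y_{l+1}+|x|^2Y_{l-1}$ is an orthogonal decomposition on $S$. The polynomials $\Omega_{ij}Y$ and $\pa_iY$ are harmonic, with norms at most $l\|Y\|$ and $Cl\|Y\|$. Hence
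\[
[x_ih]\ll2r\gamma[h],\qquad[\Omega_{ij}h]\ll r\pa_r[h],\qquad[\pa_ih]\ll C\pa_r[h].
\]
Also $\Delta h_{k,j}=2j(2k-2j+n-2)|x|^{-2}h_{k,j}$ and $2j\le k$, so
\[
2(\gamma\pa_\gamma)(r\pa_r)[h]\ll r^2\gamma[\Delta h].
\]
Let $V(r,\gamma)$ be the series $r\pa_r[u]$ truncated at an arbitrary power of $r$. Expand the coefficients of \eqref{normal} in Taylor series and apply these inequalities. We obtain
\[
\pa_\gamma V\le C_1r^3\pa_rV+C_1rV\qquad\text{for }1\le\gamma\le c/r .
\]
Now fix $r=e^t$, and put $\rho(\gamma)=r+8C_1r^3(r^{-1/2}-\gamma)$ for $1\le\gamma\le r^{-1/2}$. Since $r$ is small, $\rho\le re^r\le2r$. Therefore $\frac d{d\gamma}V(\rho(\gamma),\gamma)\le2C_1rV(\rho(\gamma),\gamma)$, and
\[
V(r,r^{-1/2})\le2V(re^\delta,1)\le2e^{M_u(t+2\delta)}\sum_kk(k+1)e^{-k\delta}.
\]
Removing the truncation and adding the term $k=0$ gives \eqref{almansi}.

The function $I_t(\zeta)$ is the sum of the terms $e^{(k+m)t}\zeta^{m-k}\int_Su_{k,j}g_m$, and these vanish unless $m-k\ge-2j$. For $|\zeta|=e^{t/4}$, their sum over $m$ has modulus at most $2e^{(k-j/2)t}\|u_{k,j}\|e^{M_g(t)}$. So \eqref{inner} follows from \eqref{almansi}.
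\end{proof}

\section{Harnack Inequality for Nonnegative Factors}\label{fac}

A nonzero harmonic polynomial has no nonconstant nonnegative factor. Indeed, if $u=fg$ is homogeneous and $\deg f>0$, then $\int_Sfg^2=\int_Sug=0$. This argument goes back to Brelot and Choquet \cite{BC}. It underlies the division lemmas in \cite{Mu,LM15}, and related ideas are used for Fischer decompositions in \cite{R}. We prove a local and quantitative version.

\begin{theorem}\label{factor}
Let $f,g$ be nonzero, holomorphic near $\{|z|_*\le1\}$, and real on $\R^n$. Suppose that $f\ge0$ in $B_1$, that $u=fg$ solves \eqref{normal}, and that $M_f,M_g,M_u,M_{ug}$ are $N$-Lipschitz on $(-\infty,0]$. Then
\[
|f(z)|\ge e^{M_f(0)-CN}\qquad\text{for }|z|\le R(N)^{-C}.
\]
\end{theorem}

By \eqref{maxterm}, after replacing $N$ by $CN$ we may assume that $\nu_f,\nu_g\le N$ on $(-\infty,-1]$. Put $b=M_{ug}$. Its second derivative $b''$ is a measure of mass at most $N$. We shall bound the length of the intervals on which $\nu_f$ has a given size. The first lemma is used for small values of $\nu_f$, and the second for large ones.

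\begin{lemma}\label{small}
If $\nu_f=d\ge1$ on an interval $J\subset(-\infty,-1]$, then $|J|\le Cd\log N$.
\end{lemma}

\begin{proof}
Let $[t-T,t+T]\subset J$. We may assume that $T\ge C\log N$, so that Lemma \ref{orth} applies at $t$ with $\delta=1/N$. Let $m=\nu_g(t)$, and define on $S$
\[
F_k=e^{kt-\mu_f(t)}f_k,\qquad G_k=e^{kt-\mu_g(t)}g_k .
\]
Then $\max|F_d|=\max|G_m|=1$ and $|G_k|\le1$. The term of degree $d$ is still maximal at $t\pm T$, so $|F_k|\le e^{-T|k-d|}$. Since $\sum F_k\ge0$, it follows that $|F_d|\le F_d+Ce^{-T}$. Hence
\[
\int_S|F_d|G_m^2\le\int_S\Big(\sum_kF_kG_{m+d-k}\Big)G_m+Ce^{-T}.
\]
The sum in parentheses equals $e^{(m+d)t-\mu_f(t)-\mu_g(t)}u_{m+d}$. Only the components $u_{m+d,j}$ with $j\ge1$ contribute to the integral. By \eqref{almansi}, \eqref{maxterm}, and the inequalities $M_u\le M_f+M_g$ and $t\le-T$,
\begin{equation}\label{upper}
\int_S|F_d|G_m^2\le N^Ce^{-T/2}.
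\end{equation}

By Bernstein's inequality, $|G_m|\ge1/2$ on a cap of radius $1/(2N)$. Take a great circle through the center of this cap and a maximum point of $|F_d|$. On it, $F_d$ is a trigonometric polynomial of degree at most $d\le N$. Lagrange interpolation at $2d+1$ equally spaced points in the cap shows that $|F_d|\ge N^{-Cd}$ at one of them. Thus $\max_S|F_dG_m^2|\ge N^{-Cd}$. Bernstein's inequality for $F_dG_m^2$ now gives $\int_S|F_d|G_m^2\ge N^{-Cd}$. Comparing this with \eqref{upper} yields $T\le Cd\log N$.
\end{proof}

\begin{lemma}\label{large}
Let $\log N\le D\le N$. If $D\le\nu_f\le2D$ on an interval $J\subset(-\infty,-1]$, then
\[
|J|\le C\log\frac{eN}D+C\,\frac{b''(J)}D .
\]
\end{lemma}

\begin{proof}
Let $\tau\ge4$ be a large universal constant, to be fixed. The constants $C$ in this proof do not depend on $\tau$. Put
\[
\ell=\log(eN/D),\qquad\delta=e^{-\ell},\qquad T=10\tau\ell .
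\]
It suffices to show that
\begin{equation}\label{claim}
b''\big((t_*-2\tau,t_*+2\tau)\big)>D/\tau\qquad\text{whenever }[t_*-2T,t_*+2T]\subset J.
\end{equation}
Indeed, taking such points $t_*$ at spacing $4\tau$ then gives $|J|\le4T+4\tau^2b''(J)/D$.

Suppose that \eqref{claim} fails, and let $a$ be an affine function supporting $b$ at $t_*$. Then
\begin{equation}\label{affine}
a\le b\le a+2D\qquad\text{on }[t_*-2\tau,t_*+2\tau].
\end{equation}
We derive incompatible lower and upper bounds for $I_t(1)=\int_S(ug)(e^t\theta)\,d\theta$.

\smallskip
\emph{Step 1. There is $t\in[t_*-1,t_*]$ with}
\begin{equation}\label{lower}
I_t(1)\ge e^{a(t)-CD}.
\end{equation}
Choose $\theta_0\in S$ and $\phi\in[-\pi,\pi]$ with $\log|ug|(e^{t_*+i\phi}\theta_0)=b(t_*)$. The function
\[
s\mapsto\log|ug|(e^s\theta_0)-a(\operatorname{Re}s)-2D
\]
is subharmonic and nonpositive in the rectangle $|\operatorname{Re}s-t_*|<2$, $|\operatorname{Im}s|<4$. It equals $-2D$ at $t_*+i\phi$. By the two constants theorem, it is at least $-CD$ at some $t\in[t_*-1,t_*]$. Cauchy's estimate gives $e^t|\nabla(ug)|\le CNe^{b(t)}$ on $\pa B_{e^t}$. Since $N\le e^D$, we get $|ug|(e^t\theta)\ge e^{a(t)-CD}$ on a cap of radius $e^{-CD}$. Now \eqref{lower} follows, because $ug=fg^2\ge0$ in $B_1$. We fix this $t$.

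\smallskip
\emph{Step 2. For $|s-t_*|\le2\tau$,}
\begin{equation}\label{product}
M_f(s)+2M_g(s)\le a(s)+CD\ell .
\end{equation}
Let $z_0$ and $z_1$ be maximum points of $|g|$ and $|f|$, respectively, in $\{|z|_*\le e^s\}$. Put $z(\eta)=z_0+\eta(z_1-z_0)$, so that $|z(\eta)|_*\le(1+2|\eta|)e^s$. By \eqref{maxterm}, $M_f(s+4)-M_f(s)\le CD$. Apply Lemma \ref{onevar}(i) to $f(z(\eta))$ with $\eta_0=1$, $r=2$ and $\eps=\delta/8$. It gives a circle $|\eta|=\rho\le\delta$ on which $\log|f|\ge M_f(s)-CD\ell$. By the maximum principle, $|g|\ge|g(z_0)|$ at some point of this circle. Therefore
\[
M_f(s)+2M_g(s)-CD\ell\le b(s+2\delta)\le b(s)+D,
\]
and \eqref{product} follows from \eqref{affine}.

\smallskip
\emph{Step 3. For each $\theta\in S$, the function $\Phi(\zeta)=u(e^t\theta/\zeta)\,g(e^t\zeta\theta)$ satisfies}
\begin{equation}\label{outer}
\log|\Phi(\zeta)|\le a(t)-\tau D/2+CD\qquad\text{for }|\zeta|=e^\tau .
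\end{equation}
Let $m(s)=\log\max_{|\eta|=e^s}|f(\eta\theta)|$ and $s_0=t-\tau$. Suppose first that $m(s_0)\le M_f(s_0)-2\tau D\ell$. Since $M_f$ is nondecreasing, averaging \eqref{product} at the two points $t\pm\tau$ gives
\[
M_f(t-\tau)+M_g(t-\tau)+M_g(t+\tau)\le a(t)+CD\ell .
\]
Hence $\log|\Phi|\le a(t)+(C-2\tau)D\ell$ on $|\zeta|=e^\tau$, which implies \eqref{outer} for large $\tau$.

In the other case, \eqref{maxterm} gives, for large $\tau$,
\[
m(s_0)\ge\mu_f(s_0)-2\tau D\ell,\qquad m\le\mu_f+\tau D .
\]
The function $m$ is convex and nondecreasing. So its slopes on $[s_0,s_0+3\tau]$ lie between
\[
\frac{m(s_0)-m(s_0-T)}T\ge\frac D2
\qquad\text{and}\qquad
\frac{m(s_0+3\tau+T)-m(s_0)}T\le3D .
\]
For $s=t+\tau-1$ and for $s=t+\tau$, apply Lemma \ref{onevar}(i) to $f(\eta\theta)$. We take for $\eta_0$ a maximum point on $|\eta|=e^s$, with $r=4e^s$ and $\eps=1/8$, and we use $m(s+4)-m(s)\le12D$. We obtain one number $\tau'\in[\tau-1,\tau]$ and one number $\tau'\in[\tau,\tau+1]$ such that
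\[
\log|f(e^t\zeta\theta)|\ge m(t+\tau-1)-CD\qquad\text{for }|\zeta|=e^{\tau'} .
\]
On these two circles we use the identity
\[
\Phi(\zeta)^2=(ug)(e^t\theta/\zeta)\cdot(ug)(e^t\zeta\theta)\cdot\frac{f(e^t\theta/\zeta)}{f(e^t\zeta\theta)} .
\]
Together with \eqref{affine}, it gives
\[
2\log|\Phi|\le2a(t)+m(t-\tau+1)-m(t+\tau-1)+CD\le2a(t)-\tau D+CD .
\]
The maximum principle between the two circles proves \eqref{outer}.

\smallskip
\emph{Step 4.} Integrating in $\theta$, we see that \eqref{outer} also holds for $I_t$. Since $t\le-2T$, we may use \eqref{inner}. Combined with $M_u(t+2\delta)\le M_f(t)+M_g(t)+D$ and \eqref{product}, it gives
\[
\log|I_t(\zeta)|\le a(t)+CD\ell\qquad\text{for }|\zeta|=e^{t/4}.
\]
Apply Hadamard's three circles theorem at $\zeta=1$. The inner circle has weight $\tau/(\tau+|t|/4)\le1/(5\ell)$. Hence
\[
\log I_t(1)\le a(t)-\tfrac25\tau D+CD .
\]
This contradicts \eqref{lower} when $\tau$ is large.
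\end{proof}

\begin{proof}[Proof of Theorem \ref{factor}]
Put $D_0=\max\{\log N,(N/\log N)^{1/3}\}$. In $(-\infty,-1]$, apply Lemma \ref{small} to the intervals $\{\nu_f=d\}$ with $1\le d<D_0$. Apply Lemma \ref{large} to the disjoint intervals $\{D\le\nu_f<2D\}$ with $D=2^iD_0\le N$, $i\ge0$. Summing, we get
\begin{gather*}
\int_{-\infty}^{-1}\nu_f\,dt\le CD_0^3\log N+C\sum_DD\log\frac{eN}D+CN\le CN,\\
|\{t\le-1:\nu_f(t)\ge1\}|\le CD_0^2\log N+C\log^2N+\frac{CN}{D_0}\le C\log R(N).
\end{gather*}
Thus $\nu_f(t_1)=0$ for some $t_1\in[-C\log R(N),-1]$. By \eqref{maxterm},
\[
\log f(0)=\mu_f(t_1)=\mu_f(-1)-\int_{t_1}^{-1}\nu_f\,dt\ge M_f(0)-CN .
\]
For $|z|_*\le e^{t_1}/3$ we have $|f_k(z)|\le3^{-k}f(0)$. Therefore $|f(z)|\ge f(0)/2$ there.
\end{proof}

\section{Sharp Boundary Harnack Inequality and Analyticity}\label{div}

We apply Theorem \ref{factor} to the denominator that remains after the common factors of $u$ and $v$ are cancelled.

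\begin{lemma}\label{cancel}
Let $u,v$ be nonzero, holomorphic and bounded by $C$ in $\BB_8$, and real on $\R^n$. Suppose that $\sup_{B_1}|u|\ge e^{-CN}$. Then $u=fg$ and $v=hg$, where $f,g,h$ are holomorphic in $\BB_4$ and real on $\R^n$, and the zero divisor of $f$ is the pole divisor of $v/u$. Moreover,
\[
\int_{\BB_4}\big|\log|f|\big|+\big|\log|g|\big|\le CN,\qquad\sup_{\BB_3}|h|\le e^{CN}.
\]
\end{lemma}

\begin{proof}
The function $\log(C/|u|)$ is nonnegative and superharmonic, and it is at most $CN$ at a point of $B_1$. So $\log|u|$ has norm at most $CN$ in $L^1(\BB_6)$, and the positive current $dd^c\log|u|$ has mass at most $CN$ in $\BB_5$. Let $f^0$ be a holomorphic function in $\BB_8$ that defines the pole divisor of $v/u$, and put $\Theta=dd^c\log|f^0|$. Then $0\le\Theta\le dd^c\log|u|$.

Consider the Banach space of closed real $(1,1)$-currents $\Theta'$ in $\BB_5$ whose coefficients are finite measures. By the $dd^c$-lemma in a ball, each of them has a potential. This potential is locally integrable, since its Laplacian is a measure. The pairs $(p,\Theta')$ with $p\in L^1(\BB_4)$ and $dd^cp=\Theta'$ in $\BB_4$ form a Banach space, and the projection $(p,\Theta')\mapsto\Theta'$ is onto. By the open mapping theorem, $\Theta$ has a potential $p$ with $\|p\|_{L^1(\BB_4)}\le CN$.

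The pole divisor is invariant under conjugation, so we may replace $p(z)$ by the mean of $p(z)$ and $p(\bar z)$. Since $p-\log|f^0|$ is pluriharmonic, $p=\log|f|$ for a holomorphic $f$ with the same divisor as $f^0$. As $|f(\bar z)|=|f(z)|$, multiplication by a constant of modulus one makes $f$ real on $\R^n$. Then $g=u/f$ and $h=fv/u$ are holomorphic, and the integral bound holds. Finally $\log|h|\le C-\log|g|$, so the mean value inequality bounds $h$ in $\BB_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\sup_{B_8}|u|=\sup_{B_8}|v|=1$. Fix $x_0\in B_1$ and pass to the normal coordinates of $\LL$ at $x_0$. By \eqref{doub} and \eqref{ext}, Lemma \ref{cancel} applies.

We claim that $f$ does not change sign in $B_1$. Otherwise its real zero set has positive $(n-1)$-dimensional measure. The set $\{u=|\nabla u|=0\}$ has dimension at most $n-2$ by \cite{HS}. So there is a real point where $f=u=0$ and $\nabla u\ne0$. Near this point $u$ is an analytic coordinate, and $v$ vanishes on the real hypersurface $\{u=0\}$. Hence $v/u$ is holomorphic near the point. This is impossible, since $f$ vanishes only on the pole divisor. After changing the signs of $f,g,h$, we may assume that $f\ge0$ in $B_1$.

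Let $F$ be any of $f$, $g$, $u$, $ug$. The $L^1$ bound for $\log|F|$ gives $\log|F|\le CN$ in $\BB_3$ and $M_F(0)\ge-CN$. The function $M_F$ is defined and convex up to $t=1$, so it is $CN$-Lipschitz on $(-\infty,0]$. Theorem \ref{factor} gives $|f(z)|\ge e^{-CN}$ for $|z|\le R(N)^{-C}$. Therefore $v/u=h/f$ is holomorphic and bounded by $e^{CN}$ in a complex ball of radius $R(N)^{-C}$ about $x_0$. Cauchy's estimates complete the proof.
\end{proof}

\section{Solutions with the Same Zero Set and Entire Solutions}\label{same}

To bound the doubling index of $v$, we first select a ball near which it is stable, in the spirit of \cite{LPS,W}. If $v$ grew much faster than $u$ there, the two functions would be almost orthogonal on spheres. This is incompatible with $uv\ge0$.

\begin{proof}[Proof of Theorem \ref{two}]
Apply Theorem \ref{main} in small balls to both $v/u$ and $u/v$. It shows that the ratio is continuous and has no zeros. So we may assume that $uv\ge0$.

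Let $\eps$ be a small universal constant, to be fixed. For $x\in B_2$ put
\[
\rho(x)=\eps(2-|x|),\qquad H(x)=\log\frac{\sup_{B_{2\rho(x)}(x)}|v|}{\sup_{B_{\rho(x)}(x)}|v|}.
\]
The function $H$ is bounded, by \eqref{doub} for $v$. Choose $x_0$ at which $\rho H$ is at least half of its supremum, and write $\rho_0=\rho(x_0)$ and $H_0=H(x_0)$. We claim that $H_0\le C_*N$ for a large universal $C_*$. Suppose not. Until the claim is proved, the constants $C$ do not depend on $\eps$ or $C_*$.

If $|x-x_0|\le\rho_0/(100\eps)$, then $|\rho(x)-\rho_0|\le\rho_0/100$ and $H(x)\le3H_0$. Using centers $x$ at distance $s-1.1\rho_0$ from $x_0$, we get
\begin{equation}\label{chain}
\sup_{B_{s+\rho_0/2}(x_0)}|v|\le e^{3H_0}\sup_{B_s(x_0)}|v|\qquad\text{for }2\rho_0\le s\le\frac{\rho_0}{100\eps}.
\end{equation}
Normalize $|u|$ and $|v|$ to have supremum $1$ in $B_{2\rho_0}(x_0)$. Pass to the normal coordinates of $\LL_1$ at $x_0$. Let $y$ correspond to a point of $\pa B_{2\rho_0}(x_0)$ where $|v|=1$, and write $|y|=e^{t_*}$. This number is comparable to $\rho_0$. By \eqref{chain}, \eqref{ext} and \eqref{doub}, there is a universal $\tau$ such that, for small $\eps$,
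\[
M_v(t_*+3)\le CH_0,\qquad M_v(t_*+1-\tau)\le C-H_0,\qquad M_u(t_*+1+\tau)\le CN .
\]

For $|t-t_*|\le1$, form the function $I_t$ of Lemma \ref{orth} with $(v,u)$ in place of $(u,g)$. On $|\zeta|=e^\tau$ we have $\log|I_t|\le CN-H_0$. On $|\zeta|=e^{t/4}$, \eqref{inner} with $\delta=1$ gives $\log|I_t|\le CH_0$. In the three circles theorem the inner circle has weight at most $4\tau/|t|$, which tends to zero with $\eps$. Thus, for $\eps$ small and $C_*$ large,
\[
\int_S(uv)(e^t\theta)\,d\theta\le e^{-H_0/2}\qquad\text{for }|t-t_*|\le1 .
\]
Hence the mean of $|uv|$ over $B_{|y|/2}(y)$ is at most $Ce^{-H_0/2}$. By Chebyshev's inequality and \eqref{remez}, we have $|uv|\le e^{-3H_0/8}$ and $|u|\ge e^{-H_0/8}$ in this ball, outside a set of relative measure $\eta\le Ce^{-cC_*}$. Off that set, $|v|\le e^{-H_0/4}$.

In polar coordinates about $y$, some radius of the ball meets the exceptional set in relative length at most $\eta^{1/n}$. On the complex disc centered at $y$ and spanned by this radius, $|v|\le e^{CH_0}$. Lemma \ref{onevar}(ii) gives
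\[
0=\log|v(y)|\le-H_0/4+C\eta^{1/(2n)}H_0 .
\]
This is false for large $C_*$, and the claim follows.

Now $\eps$ is fixed, and the choice of $x_0$ gives $H\le CN$ in $B_1$. A chain of boundedly many balls yields the first inequality of the theorem. Next, fix $x\in B_1$ and normalize $|u|$ and $|v|$ to have supremum $1$ in $B_{2\rho(x)}(x)$. Rescale this ball to $B_8$ and apply Theorem \ref{main} to both ratios. We obtain
\[
e^{-CN}\le|v/u|\le e^{CN}
\]
in $B_{\rho(x)/4}(x)$, and also in the complex ball of radius $R(N)^{-C}$ about $x$. Another chain of balls gives the second inequality. The gradient estimate for the pluriharmonic function $\log|v/u|$ gives the third.
\end{proof}

\begin{proof}[Proof of Corollary \ref{liouville}]
We may take $p>1$. Let $N_k=\max\{3,N_{u(2^k\cdot)}\}$. The doubling indices telescope, so $\sum_{k=1}^{2K}N_k=O(K^p)$. Hence $N_k=O(k^{p-1})$ along a subsequence. Since $\frac23(p-1)<1$, we have $R(N_k)=e^{o(k)}$ along it. By Theorem \ref{two}, $|\nabla\log|v/u||\le2^{-k}e^{o(k)}$ in $B_{2^k}$. Letting $k\to\infty$ shows that $v/u$ is constant.
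\end{proof}

\section{Single Nodal Domains and Lipschitz Coefficients}\label{lipsec}

In this section $\LL$ is only assumed to satisfy \eqref{coeff}.

\subsection{The Optimal Order on One Nodal Domain}

We combine the Remez inequality with the growth lemma in narrow sets, as Chanillo, Logunov, Malinnikova and Mangoubi did in \cite{CLMM} to count nodal domains. The iteration is of the type used in \cite{DS,LL}.

\begin{proof}[Proof of Theorem \ref{single}]
Assume that $\sup_{B_8}|u|=1$, and that $u>0$ and $|v|\le1$ in $\Omega$. For $T\ge1$ put
\[
z_j=\big(v-(2-2^{-j})Tu\big)_+ .
\]
Extended by zero, these functions are continuous subsolutions in $B_2$. We construct radii $2=s_0>s_1>\cdots$ such that $z_j\le4^{-j}$ in $B_{s_j}$.

Suppose that $s_j$ is given. At points of $B_{s_j}$ where $z_{j+1}>0$ we have $2^{-j-1}Tu<z_j\le4^{-j}$, so $0<u<2^{1-j}/T$. By \eqref{doub} and \eqref{remez}, these points form a set of measure at most $\frac12|B_{\delta_j}|$, where $\delta_j=C(2^jT)^{-c/N}$. The weak Harnack inequality then gives
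\[
z_{j+1}(x)\le(1-c)\sup_{B_{2\delta_j}(x)}z_{j+1}\qquad\text{whenever }B_{2\delta_j}(x)\subset B_{s_j}.
\]
Start from $z_{j+1}\le z_j\le 4^{-j}$ and apply this a bounded number of times. We find that $s_{j+1}=s_j-C\delta_j$ is admissible. Since $\sum\delta_j\le CNT^{-c/N}$, the choice $T=N^{CN}$ keeps all $s_j$ above $1$. Thus $v\le2Tu$ in $\Omega\cap B_1$. The same argument applies to $-v$.

For optimality, let $n\ge3$, let $m$ be a large integer, and put $\varrho=(x_1^2+x_2^2)^{1/2}$. With the Bessel function $J_0$, consider the harmonic function
\[
u=\operatorname{Re}(x_1+ix_2)^m+5e^{2m}(3/m)^m\,e^{mx_3}J_0(m\varrho).
\]
The second term has modulus at most $1$ in $B_8$. Hence $N_u\le m$ and $\sup_{B_8}|u|\ge1$. We have $u(0)>0$. Since $J_0(3)<-1/4$, we also have $u<0$ on $\{\varrho=3/m\}\cap B_2$. So the component $\Omega$ containing $0$ lies in $\{\varrho<3/m\}$, and $\sup_\Omega u\le(C/m)^m$. Taking $v=u|_\Omega$ shows that the constant in the theorem is at least $(m/C)^m$ for $N=m$.
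\end{proof}

\subsection{An Explicit Lipschitz Estimate}

We divide the small scales into at most $CN$ blocks, on each of which $u$ grows like a homogeneous polynomial. A similar analysis of the frequency appears in \cite{NV}.

\begin{proof}[Proof of Theorem \ref{lip}]
The bound $N^{CN}$ for $w=v/u$ follows from Theorem \ref{single}, applied in each nodal domain. The H\"older bound follows by interpolation once the Lipschitz bound is known. Below, $E$ denotes quantities of the form $N^{CN}$, which may change from line to line.

Fix $x_0\in B_1$. After an affine change of variables, $x_0=0$ and $A(0)=I$. Let $r_j=2^{-j}$, let $\|h\|_j^2$ be the mean of $h^2$ over $B_{r_j}$, and let $\omega_j$ be the oscillation of $w$ on $B_{r_j}\setminus Z(u)$. By \eqref{doub} and the rescaled Theorem \ref{single},
\begin{equation}\label{osc}
\omega_{j+2}\le E\,\|v-\kappa u\|_j/\|u\|_j\qquad\text{for all }\kappa\in\R\text{ and }j\ge C.
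\end{equation}
For a solution $h$, let $h^j$ be its orthogonal projection onto the harmonic functions in $L^2(B_{r_j})$. The homogeneous parts $h^j_k$ of $h^j$ are orthogonal on balls centered at $0$. Compare $h$ with its harmonic replacement, using $|A-I|\le Cr_j$ and the inequalities of Caccioppoli and Poincar\'e. This gives
\begin{equation}\label{approx}
\|h-h^j\|_j+\|h^{j+1}-h^j\|_{j+1}\le Cr_j\|h\|_{j-1}.
\end{equation}

\smallskip
\emph{Step 1. The blocks.} Let $m_j=\max_k\|u^j_k\|_j$, and let the maximum be attained at $k=K_j$. By \eqref{doub} and \eqref{approx},
\[
\|u\|_{j-1}\le e^{CN}\|u\|_{j+1}\le e^{CN}\big(2m_j+Cr_j\|u\|_{j-1}\big).
\]
So for $j\ge CN$ we have $m_j\le\|u\|_j\le C\|u\|_{j-1}\le e^{CN}m_j$, and
\begin{equation}\label{modes}
\Big|\,\|u_k^{j+1}\|_{j+1}-2^{-k}\|u^j_k\|_j\Big|\le e^{CN}r_jm_j\qquad\text{for all }k.
\end{equation}
Let $j_0=\lceil C_2N\rceil$ with $C_2$ large. Since $m_{j+1}\ge e^{-CN}m_j$, \eqref{modes} shows that $K_j\le CN$ for $j\ge j_0$. For such $j$ and $k>K_j$, it then gives
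\[
\|u_k^{j+1}\|_{j+1}\le(2^{-K_j-1}+e^{CN}r_j)m_j<(2^{-K_j}-e^{CN}r_j)m_j\le\|u^{j+1}_{K_j}\|_{j+1}.
\]
Thus $K_j$ is nonincreasing for $j\ge j_0$, and it takes at most $CN$ values.

Let $j_0\le p\le q$, and suppose that $K_j=K$ for $p\le j\le q$. We shall prove that
\begin{equation}\label{block}
\omega_q\le E\,2^{p-q}\omega_p .
\end{equation}
By \eqref{modes}, $m_{j+1}=2^{-K}m_j(1+O(e^{CN}r_j))$ within this block. After multiplying $u$ and $v$ by the same constant, we therefore have
\[
E^{-1}r_j^K\le m_j\le\|u\|_j\le r_j^K\qquad\text{for }p\le j\le q.
\]
For a solution $h$ put $y_j=r_j^{-K}\|h\|_j$. Define $y_j^>$, $y_j^<$, $y_j^\le$ in the same way from the parts of $h^j$ of degree $>K$, $<K$, $\le K$. Each is at most $y_j$, and \eqref{approx} gives
\begin{equation}\label{rec}
y^>_{j+1}\le\tfrac12y_j^>+Er_jy_{j-1},\quad
y_j^<\le\tfrac12y^<_{j+1}+Er_jy_{j-1},\quad
y_j^\le\le y^\le_{j+1}+Er_jy_{j-1}.
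\end{equation}

\smallskip
\emph{Step 2. For $p\le i\le j\le q$,}
\begin{equation}\label{holder}
\omega_j\le E\,2^{-(j-i)/8}\omega_i .
\end{equation}
We may assume that $j-i\ge8$ and $\omega_i>0$. Put $l=\lfloor(i+j)/2\rfloor$ and $\eps=2^{-(j-i)/4}$. Let $\kappa$ be a value of $w$ in $B_{r_i}$, and let $h=(v-\kappa u)/\omega_i$. Then $|h|\le|u|$ in $B_{r_i}$, so $y_i,\dots,y_j\le1$ for both $u$ and $h$. By \eqref{rec}, $y_l^>+y_l^<\le E\eps$ for both functions.

Rescale $B_{r_l}$ to $B_1$ and divide $u$ and $h$ by $r_l^K$. They are then within $E\eps$, in $L^2(B_1)$, of homogeneous harmonic polynomials $P$ and $Q$ of degree $K$. Both polynomials have norm at most $C$, and $P$ has norm at least $E^{-1}$. Since now $|A-I|\le C\eps$, Caccioppoli's inequality gives the same approximation in $W^{1,2}(B_{1/2})$. Hence the fields
\[
X=A(u\nabla h-h\nabla u),\qquad X_0=P\nabla Q-Q\nabla P
\]
differ by at most $E\eps$ in $L^1(B_{1/2})$. Moreover $\operatorname{div}X=0$ and $X_0\cdot x=0$.

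Let $\eta\ge0$ be a radial cutoff, supported in $B_{1/2}$ and equal to $1$ in $B_{1/4}$. Put $\chi_\delta=\min\{1,(|u|/\delta-1)_+\}$, and test $\operatorname{div}X=0$ with $\eta\chi_\delta h/u$. The quotient $|X|/|u|$ is bounded. So the term containing $\nabla\chi_\delta$ is $O(|\{\delta<|u|<2\delta\}|)$, which tends to zero with $\delta$. In the limit,
\[
\int_{B_{1/4}\setminus Z(u)}u^2|\nabla(h/u)|^2\le C\int|X\cdot\nabla\eta|=C\int|(X-X_0)\cdot\nabla\eta|\le E\eps .
\]
By the Cauchy--Schwarz inequality, $X$ and hence $X_0$ have norm at most $E\sqrt\eps$ in $L^1(B_{1/4})$.

By Bernstein's inequality, $|P|\ge E^{-1}$ on a ball $B'\subset B_{1/4}$ of radius $c/N$. There $\nabla(Q/P)=X_0/P^2$. Poincar\'e's inequality gives a number $\kappa'$ with $|\kappa'|\le E$ and $\|Q-\kappa'P\|_{L^1(B')}\le E\sqrt\eps$. Since $Q-\kappa'P$ is a harmonic polynomial of degree at most $CN$, it is bounded by $E\sqrt\eps$ in all of $B_1$. Thus $\|h-\kappa'u\|_{L^2(B_1)}\le E\sqrt\eps$. Now \eqref{osc} gives $\omega_j\le\omega_{l+2}\le E\sqrt\eps\,\omega_i$, which is \eqref{holder}.

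\smallskip
\emph{Step 3. Proof of \eqref{block}.} Let $h=v-\kappa u$, where $\kappa$ is a value of $w$ in $B_{r_q}$. Then $y_j\le\omega_j$ on the block, and $\sum_{j=p}^qy_j\le E\omega_p$ by \eqref{holder}. For $p<j<q$, \eqref{rec} yields
\[
y_j^>\le E\,2^{p-j}\omega_p,\qquad y_j^\le\le\omega_q+Er_j\omega_p .
\]
By \eqref{approx} and \eqref{osc},
\[
\omega_{j+2}\le E\,2^{p-j}\omega_p+E\omega_q .
\]
By \eqref{holder}, the last term is at most $\frac12\omega_{q-T}$ for a suitable $T=\lceil CN\log N\rceil$, provided $q-p>T+2$. In that case we take $j=q-T-2$ and absorb it. Since $2^T\le E$ and $\omega_q\le\omega_{q-T}$, we get \eqref{block}. If $q-p\le T+2$, then \eqref{block} is trivial.

We now multiply \eqref{block} over at most $CN$ blocks. Also $\omega_{j_0}\le E$, by \eqref{osc} at a universal scale. It follows that $\omega_j\le N^{CN^2}2^{-j}$ for all $j\ge j_0$. Together with the bound for $\sup|w|$, this proves the Lipschitz estimate.

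\smallskip
\emph{Step 4. The case $n=2$.} We return to the original variables and normalization. If $u$ has no zero in $B_2$, then $|u|\ge e^{-CN}$ in $B_1$ by Harnack's inequality and \eqref{doub}, and we are done. Otherwise $\sup_{B_2}|\nabla u|\ge e^{-CN}$. By \cite[Theorem 5.1]{LM18}, every set $F\subset B_2$ of one-dimensional Hausdorff content at least $1/10$ satisfies
\[
\sup_{B_2}|\nabla u|\le C\big(\sup_F|\nabla u|\big)^c\big(\sup_{B_4}|\nabla u|\big)^{1-c}.
\]
So, for a suitable $C$, the set $\{|\nabla u|<e^{-CN}\}\cap B_2$ has content less than $1/10$. It therefore misses some circle $\pa B_r$ with $1<r<2$.

Let $x\in\pa B_r$. By the interior $C^{1,1/2}$ estimate, either $|u(x)|\ge e^{-C'N}$ for a larger universal $C'$, or $u$ has a zero within distance $2e^{CN}|u(x)|$ of $x$. In the second case $v$ vanishes at that zero. In both cases $|v(x)|\le e^{CN}|u(x)|$, after increasing $C$. The maximum principle in each component of $B_r\setminus Z(u)$ extends this inequality to $B_r$.
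\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} M.~Brelot and G.~Choquet, \emph{Polyn\^omes harmoniques et polyharmoniques}, Second colloque sur les \'equations aux d\'eriv\'ees partielles (Bruxelles, 1954), 45--66.

\bibitem{CLMM} S.~Chanillo, A.~Logunov, E.~Malinnikova and D.~Mangoubi, \emph{Local version of Courant's nodal domain theorem}, arXiv:2008.00677.

\bibitem{DS} D.~De Silva and O.~Savin, \emph{A short proof of boundary Harnack principle}, J. Differential Equations 269 (2020).

\bibitem{DF} H.~Donnelly and C.~Fefferman, \emph{Nodal sets of eigenfunctions on Riemannian manifolds}, Invent. Math. 93 (1988), 161--183.

\bibitem{F} G.~Fioravanti, \emph{A priori regularity estimates for ratio of solutions to elliptic equations with a product structure of two-dimensional nodal sets}, arXiv:2605.23666.

\bibitem{GL} N.~Garofalo and F.-H.~Lin, \emph{Monotonicity properties of variational integrals, $A_p$ weights and unique continuation}, Indiana Univ. Math. J. 35 (1986), 245--268.

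\bibitem{HS} R.~Hardt and L.~Simon, \emph{Nodal sets for solutions of elliptic equations}, J. Differential Geom. 30 (1989), 505--522.

\bibitem{H} L.~H\"ormander, \emph{Linear Partial Differential Operators}, Springer, 1963.

\bibitem{Le} B.~Ya.~Levin, \emph{Distribution of Zeros of Entire Functions}, Amer. Math. Soc., 1964.

\bibitem{LL} F.~Lin and Z.~Lin, \emph{Boundary Harnack principle on nodal domains}, arXiv:2106.08524.

\bibitem{LM15} A.~Logunov and E.~Malinnikova, \emph{On ratios of harmonic functions}, Adv. Math. 274 (2015), 241--262.

\bibitem{LM16} A.~Logunov and E.~Malinnikova, \emph{Ratios of harmonic functions with the same zero set}, arXiv:1506.08041.

\bibitem{LM18} A.~Logunov and E.~Malinnikova, \emph{Quantitative propagation of smallness for solutions of elliptic equations}, arXiv:1711.10076.

\bibitem{LPS} A.~Logunov, L.~Priya and A.~Sartori, \emph{Almost sharp lower bound for the nodal volume of harmonic functions}, arXiv:2303.07165.

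\bibitem{M} D.~Mangoubi, \emph{A gradient estimate for harmonic functions sharing the same zeros}, arXiv:1306.0565.

\bibitem{Mo} M.~Morimoto, \emph{Analytic Functionals on the Sphere}, Amer. Math. Soc., 1998.

\bibitem{Mu} B.~H.~Murdoch, \emph{A theorem on harmonic functions}, J. London Math. Soc. 39 (1964), 581--588.

\bibitem{NV} A.~Naber and D.~Valtorta, \emph{Volume estimates on the critical sets of solutions to elliptic PDEs}, Comm. Pure Appl. Math. 70 (2017).

\bibitem{R} H.~Render, \emph{Real Bargmann spaces, Fischer decompositions, and sets of uniqueness for polyharmonic functions}, Duke Math. J. 142 (2008).

\bibitem{TTV1} S.~Terracini, G.~Tortone and S.~Vita, \emph{Higher order boundary Harnack principle via degenerate equations}, arXiv:2301.00227.

\bibitem{TTV2} S.~Terracini, G.~Tortone and S.~Vita, \emph{A priori regularity estimates for equations degenerating on nodal sets}, arXiv:2404.06980.

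\bibitem{TTV3} S.~Terracini, G.~Tortone and S.~Vita, \emph{A priori H\"older estimates for equations degenerating on nodal sets}, arXiv:2507.18991.

\bibitem{T} M.~Tsuji, \emph{Potential Theory in Modern Function Theory}, Maruzen, 1959.

\bibitem{V} S.~Vita, \emph{Schauder estimates for ratios of elliptic solutions under zero set inclusion}, arXiv:2610.28077.

\bibitem{W} Z.~Wang, \emph{Sharp lower bounds for the volumes of nodal and positivity sets of harmonic functions}, arXiv:2609.11444.

\end{thebibliography}

\end{document}
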